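# A short proof of the sandwich theorem for graph coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordenave, Li and Thomas proved that all normal covers of a finite graph between the universal and the maximal abelian cover have the same spectral atoms. They gave two formulas for these atoms and showed that the rest of the spectral measure is log-Hölder continuous. We give a short, self-contained proof that uses neither Gallai–Edmonds theory nor monotone labellings. It also gives log-Hölder exponent 1, with a constant independent of the cover.

## 1. Introduction

Let $G=(V,E)$ be a finite graph, with loops and multiple edges allowed. Each edge, including each loop, gives two opposite arcs $e,\bar e$. The arc $e$ runs from $o(e)$ to $t(e)$. Fix real potentials $\mathcal V_v$ and weights $w_{\bar e}=\overline{w_e}\ne0$, and put
$$H=\mathcal V+\sum_{e}w_eA_e ,$$
where the sum is over arcs and $A_e$ is the matrix unit in position $(o(e),t(e))$. For a normal cover $G_\Gamma\to G$ with deck group $\Gamma$, let $\tilde H$ be the lift of $H$. Choose a lift $\tilde v$ of each vertex and set
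$$\mu_{G_\Gamma}(B)=\frac1{|V|}\sum_{v\in V}\langle \mathbf 1_B(\tilde H)\delta_{\tilde v},\delta_{\tilde v}\rangle .$$

Paths have no repeated vertex and may have length zero. Loops and pairs of parallel edges count as cycles. Let $\mathcal C(G)$ be the set of vertex-disjoint unions of cycles, including the empty union. For a vertex set, walk or subgraph $F$, we obtain $G\setminus F$ by deleting all vertices of $F$. The matching polynomial is
$$m_G(x)=\sum_{M}\ \prod_{e\in M}(-|w_e|^2)\prod_{v\notin V(M)}(x-\mathcal V_v),$$
where $M$ ranges over matchings, which contain no loops. Write $\operatorname{mult}_\theta(G)$ for the multiplicity of $\theta$ as a zero of $m_G$.

For $S\subseteq V$, let $\operatorname{cc}S$ be the number of components of the induced graph $G[S]$, and let $\partial S$ be the set of vertices outside $S$ with a neighbour in $S$. Call $S$ a *$\theta$-Aomoto set* if $G[S]$ is a forest, $m_T(\theta)=0$ for each of its components $T$, and $\operatorname{cc}S>|\partial S|$. Define
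$$a_\theta(G)=\max_{S\ \theta\text{-Aomoto}}(\operatorname{cc}S-|\partial S|),\qquad k_\theta(G)=\min_{\gamma\in\mathcal C(G)}\operatorname{mult}_\theta(G\setminus\gamma),$$
with $a_\theta(G)=0$ if there is no $\theta$-Aomoto set.

**Theorem.** *Let $G$ be connected. There is a constant $c=c(G,H)$ such that the following holds for every connected normal cover $G_\Gamma\to G$ that factors through the maximal abelian cover $G^{\rm ab}$.*

*(a) For every $\theta\in\mathbb R$,*
$$|V|\,\mu_{G_\Gamma}(\{\theta\})=a_\theta(G)=k_\theta(G).$$

*(b) The continuous part of $\mu_{G_\Gamma}$ gives mass at most $c/\log(1/|I|)$ to every interval $I$ with $0<|I|<1$. Moreover,*
$$|\mu_{G_\Gamma}(I)-\mu_{G^{\rm ab}}(I)|\le \frac{c}{\log(1/|I|)} .$$

### Previous results

For the universal cover, the formula $a_\theta$ is due to Banks, Garza-Vargas and Mukherjee [BGM], following Aomoto [Ao]; see also Salez [Sa]. Li, Magee, Sabri and Thomas [LMST] showed that $\theta$ is an eigenvalue on $G^{\rm ab}$ exactly when $k_\theta>0$. Spier [Sp] proved that these two covers have the same eigenvalues. He used the Gallai–Edmonds decomposition for matching polynomials and asked for a proof without it.

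Bordenave, Li and Thomas [BLT, Theorem 1.1] proved the theorem above with the bound $c/\log^\alpha(1/|I|)$, for some $c,\alpha>0$ depending on $G$, $H$ and $\Gamma$. Theirs is the only earlier proof I know. It uses the generalised Gallai–Edmonds theorem, Hall-type arguments, a structure theory of "$\theta$-phobic" graphs, and the quantitative monotone labelling method of Bordenave [Bo]. That method gives exponent 1 for one-vertex graphs, but it lowers the exponent at each step of an induction.

### What is new

Three short arguments replace these tools.

1. To prove $k_\theta\le a_\theta$, we differentiate a finite matrix with respect to the phases of its edges (Lemma 1). This supplies the proof that Spier asked for.
2. One application of the maximum principle compares the logarithmic potentials of $G$ and $G\setminus\gamma$ (Lemma 3). This replaces monotone labelling and loses nothing in the exponent.
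3. In the $\theta$-phobic case we write down the inverse of $\theta-\tilde H$ (Lemma 4). Invertibility was proved in [BLT, Theorem 6.3]; the formula and its proof are new.

The exponent 1 and the uniformity in $\Gamma$ strengthen the statement of [BLT]. From that paper I keep the outline of the final induction: delete a nonempty minimising $\gamma$ if there is one, and otherwise delete $k_\theta$ vertices. Lemma 2 is the usual dimension count, as in [BGM, BLT].

No result of the papers above is assumed. Besides linear algebra, the spectral theorem and the maximum principle, we use only the von Neumann trace and its rank–nullity theorem.

## 2. Preliminaries

### Covers

Identify the vertices of $G_\Gamma$ with $V\times\Gamma$, with $\Gamma$ acting on the left. There are *voltages* $g_e\in\Gamma$, with $g_{\bar e}=g_e^{-1}$, such that the lifts of $e$ run from $(o(e),g)$ to $(t(e),gg_e)$. Define unitaries on $\ell^2(\Gamma)$ by $(U_ef)(g)=f(gg_e)$. Then
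$$\tilde H=\tilde H_G=\mathcal V\otimes 1+\sum_e w_eA_e\otimes U_e\quad\text{on }\ell^2(\Gamma)^V .$$
For a walk $P$, the symbols $g_P,U_P,w_P$ denote the ordered products along $P$.

A closed walk that lifts to a closed walk in $G_\Gamma$ also does so in $G^{\rm ab}$, so it is zero in $H_1(G;\mathbb Z)$. Thus:

> $(\star)$ Every closed walk $P$ with $g_P=1$ uses each arc as often as its reverse.

From now on $G$ is any finite graph, possibly disconnected or empty, with voltages satisfying $(\star)$. Subgraphs inherit the weights, potentials and voltages, and they still satisfy $(\star)$. **All constants below are independent of $\Gamma$ and of the voltages.**

The bounded $\Gamma$-equivariant operators on $\ell^2(\Gamma)^V$ carry the positive trace $\operatorname{Tr}T=\sum_v\langle T_{vv}\delta_1,\delta_1\rangle$. We work with the measure
$$\nu_G(B)=\operatorname{Tr}\mathbf 1_B(\tilde H_G),$$
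which equals $|V|\mu_{G_\Gamma}$ in the setting of the theorem. It has mass $|V|$ and is supported in $[-R,R]$, where $R=\sum_v|\mathcal V_v|+\sum_e|w_e|$.

The dimension $\dim_\Gamma\mathcal M$ of a closed invariant subspace $\mathcal M$ is the trace of its orthogonal projection. Rank–nullity [Lü, Theorem 1.12] gives, for any bounded equivariant map $T:\mathcal M\to\ell^2(\Gamma)^j$,
$$\dim_\Gamma\ker T\ge\dim_\Gamma\mathcal M-j. \tag{1}$$

### Matching polynomials

The definition gives $m_G'=\sum_v m_{G\setminus v}$ and
$$m_G=(x-\mathcal V_v)\,m_{G\setminus v}-\sum_{e:\ o(e)=v\ne t(e)}|w_e|^2\,m_{G\setminus\{v,t(e)\}}. \tag{2}$$
We recall the argument of Heilmann and Lieb [HL]. For $\operatorname{Im}x>0$, dividing (2) by $m_{G\setminus v}$ shows by induction that $m_G(x)\neq0$ and $\operatorname{Im}(m_G/m_{G\setminus v})(x)\ge\operatorname{Im}x$. Hence $y\,|m_{G\setminus v}(\theta+iy)|\le|m_G(\theta+iy)|$ for $y>0$. Letting $y\to0$ gives
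$$\operatorname{mult}_\theta(G\setminus v)\ge\operatorname{mult}_\theta(G)-1. \tag{3}$$

### Determinants

Attach variables $z_e$ to the arcs, with $z_{\bar e}=z_e^{-1}$, and let $\mathbb T$ be the torus on which all $|z_e|=1$. Replacing $w_e$ by $w_ez_e$ defines $H(z)$ and $\tilde H(z)$. Both are self-adjoint for $z\in\mathbb T$. Put
$$\phi_G=\det(x-H(z)),\qquad Q^G=\operatorname{adj}(x-H(z)).$$
We use the classical expansions (compare [LMST])
$$\phi_G=\sum_{\vec\gamma}(-1)^{\operatorname{cc}\gamma}\,w_{\vec\gamma}z_{\vec\gamma}\,m_{G\setminus\gamma},\qquad Q^G_{uv}=\sum_{\text{paths }P:u\to v}w_Pz_P\,\phi_{G\setminus P}. \tag{4}$$
Here $\vec\gamma$ ranges over the members of $\mathcal C(G)$ with an orientation of each cycle, and $w_{\vec\gamma},z_{\vec\gamma},z_P$ are products over arcs.

To see (4), note that the Leibniz formula sums over families of vertex-disjoint directed circuits. A circuit $C$ has weight $-w_Cz_C$, and an uncovered vertex has weight $x-\mathcal V_v$. The circuits of the form $e\bar e$ make up a matching, and the others make up $\vec\gamma$. Differentiating the Leibniz formula in the $(v,u)$ entry gives the second expansion. In particular, $\phi_T=m_T$ for a tree $T$.

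Finally, Jacobi's identity for $2\times2$ minors of the adjugate reads
$$Q^G_{ab}Q^G_{vv}-Q^G_{av}Q^G_{vb}=\phi_G\,Q^{G\setminus v}_{ab}\qquad(a,b\ne v). \tag{5}$$

## 3. The lower bound on atoms

We find an Aomoto set as the support of a generic kernel. The tool is the Hellmann–Feynman principle that a stationary eigenvalue carries no current, which is familiar from work on magnetic perturbations of graphs [Be, AG].

**Lemma 1.** $k_\theta(G)\le a_\theta(G)$.

*Proof.* If $M(s)$ is a smooth family of matrices of constant rank, then
$$\ell^*M'(0)f=0\qquad\text{for all } f\in\ker M(0),\ \ell\in\ker M(0)^*. \tag{6}$$
Indeed, constant rank lets us extend $f$ to a smooth $f(s)\in\ker M(s)$. Differentiate $M(s)f(s)=0$ and multiply by $\ell^*$. We will apply (6) to the rotation $z_e\mapsto z_e\exp(is)$ of a single edge variable.

Assume $k=k_\theta(G)>0$, and put $X(z)=\theta-H(z)$. By (4), $(x-\theta)^k$ divides $\phi_G$. Since $H(z)$ is Hermitian, $\dim\ker X(z)\ge k$ for all $z\in\mathbb T$.

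The minors of $X(z)$ are trigonometric polynomials. Let $\Omega\subseteq\mathbb T$ be the nonempty open set on which every minor that is not identically zero is nonzero. Every submatrix of $X$ has constant rank on $\Omega$. So $d=\dim\ker X(z)\ge k$ is constant there. The set
$$S=\{v:\ f(v)\ne0\text{ for some }f\in\ker X(z)\}$$
is also constant there, since it indexes the columns whose deletion preserves the rank. Fix any $z\in\Omega$, write $h_e=w_ez_e$, and choose $\psi\in\ker X(z)$ that is nonzero at every vertex of $S$.

*Boundary edges.* Let $M$ be the submatrix of $X$ with rows $S\cup\partial S$ and columns $S$. All other rows of $X$ vanish on these columns, so $\ker M$ is identified with $\ker X$. Hence $\dim\ker M^*=d+|\partial S|$.

Given $u\in\partial S$, choose an arc $e$ from $u$ to some $v\in S$. Rotating $z_e$ changes only the $(u,v)$ entry of $M$. So (6) gives $\overline{\ell(u)}\,h_e\psi(v)=0$ for all $\ell\in\ker M^*$. Every such $\ell$ therefore vanishes on $\partial S$. Writing $X_S$ for the Hermitian $S\times S$ submatrix of $X$, we conclude that
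$$\dim\ker X_S=d+|\partial S|. \tag{7}$$

*Inner edges.* Let $e$ be an arc of $G[S]$ from $u$ to $v$, possibly a loop. Apply (6) to $X_S$ with $\ell=\psi$. This gives
$$h_e\overline{\psi(u)}f(v)=\overline{h_e}\;\overline{\psi(v)}f(u)\qquad\text{for all }f\in\ker X_S. \tag{8}$$
Taking $f=\psi$ shows that $h_e\overline{\psi(u)}\psi(v)$ is real and nonzero. If $G[S]$ had a cycle $C$, multiplying around it would give $w_Cz_C\in\mathbb R$. This would hold for every $z$ in the open set $\Omega$, which is impossible. So $G[S]$ is a forest. For each component $T$ we have $X_T\,\psi|_T=0$, and hence $m_T(\theta)=\det X_T=0$.

Dividing (8) by its case $f=\psi$ gives $f(v)/\psi(v)=f(u)/\psi(u)$. Thus $f/\psi$ is constant on each component, and $\dim\ker X_S\le\operatorname{cc}S$. By (7), $\operatorname{cc}S-|\partial S|\ge d\ge k>0$. So $S$ is a $\theta$-Aomoto set and $a_\theta(G)\ge k$. ∎

**Lemma 2.** $a_\theta(G)\le\nu_G(\{\theta\})$.

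*Proof.* Let $S$ be a $\theta$-Aomoto set. For each component $T$ of $G[S]$, the restriction of $H$ to $T$ has a $\theta$-eigenvector, since $\phi_T=m_T$. The preimage of the tree $T$ consists of disjoint copies of $T$, permuted freely and transitively by $\Gamma$. Put the eigenvector on any one copy and extend it by zero.

These vectors, over all $T$ and all copies, span a closed invariant subspace of $\Gamma$-dimension $\operatorname{cc}S$. The operator $\theta-\tilde H$ maps it into $\ell^2(\Gamma)^{\partial S}$. By (1), $\dim_\Gamma\ker(\theta-\tilde H)\ge\operatorname{cc}S-|\partial S|$. ∎

## 4. Deleting cycles

For $\lambda=x+iy$ with $x$ real and $y>0$, define the logarithmic potential
$$L_G(\lambda)=\int\log|\lambda-t|\,d\nu_G(t)=\tfrac12\operatorname{Tr}\log\big((x-\tilde H_G)^2+y^2\big).$$
This is the logarithm of the Fuglede–Kadison determinant of $\lambda-\tilde H_G$. The next proof adapts Herman's subharmonicity trick [He], using a computation that goes back to Brown [Br]. It is the only place where $(\star)$ is needed.

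**Lemma 3.** *For every $\gamma\in\mathcal C(G)$,*
$$L_G(\lambda)\ge L_{G\setminus\gamma}(\lambda)+\sum_{e\in E(\gamma)}\log|w_e| .$$

*Proof.* The moment $\operatorname{Tr}\tilde H(z)^n$ is a sum over closed walks $P$ with $g_P=1$, with pauses allowed for the potential. By $(\star)$, each of these has $z_P=1$. Hence $\tilde H(z)$ has spectral measure $\nu_G$ for every $z\in\mathbb T$.

Orient the cycles of $\gamma$. For $\zeta\in\mathbb C\setminus\{0\}$, set $z_e=\zeta^{-2}$ on the arcs of $\vec\gamma$, $z_e=\zeta^2$ on their reverses, and $z_e=1$ elsewhere. Let $D$ be the diagonal matrix with entries $\zeta$ on $V(\gamma)$ and $1$ elsewhere. Put
$$Y(\zeta)=D\,\big(x-\tilde H(z)\big)\,D .$$
The two factors $D$ cancel the only negative powers of $\zeta$. So $Y$ is a polynomial in $\zeta$, with constant term
$$Y(0)=(-\Sigma)\oplus(x-\tilde H_{G\setminus\gamma}),\qquad \Sigma=\sum_{e\in\vec\gamma}w_eA_e\otimes U_e .$$
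Each vertex of $\gamma$ has one incoming and one outgoing arc in $\vec\gamma$. Therefore $\Sigma^*\Sigma$ is diagonal, with entries $|w_e|^2$ for $e\in\vec\gamma$.

Let $B=Y^*Y+y^2$ and $F(\zeta)=\operatorname{Tr}\log B$. This function is smooth, and $\partial_\zeta F=\operatorname{Tr}(B^{-1}Y^*Y')$. Since $1-YB^{-1}Y^*=y^2(YY^*+y^2)^{-1}$, differentiating again gives
$$\partial_{\bar\zeta}\partial_\zeta F=y^2\operatorname{Tr}\Big(B^{-1}\,(Y')^*(YY^*+y^2)^{-1}Y'\Big)\ge0 .$$
So $F$ is subharmonic.

On $|\zeta|=1$ the matrix $D$ is unitary and $z\in\mathbb T$, so $F(\zeta)=2L_G(\lambda)$. The maximum principle now gives
$$2L_G(\lambda)\ge F(0)=\sum_{e\in\vec\gamma}\log(|w_e|^2+y^2)+2L_{G\setminus\gamma}(\lambda),$$
which implies the claim. ∎

## 5. An explicit inverse

A *lollipop* is a walk $W=Pe$, where $P$ is a path and the arc $e$ ends at a vertex of $P$ but is not the reverse of the last arc of $P$. Thus $W$ follows a path to some vertex $v$, goes once around a cycle, and ends at $v$.

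In this section all polynomials are evaluated at $x=\theta$. Define $V\times V$ matrices of operators by
$$N_{uv}=\sum_{\text{paths }P:u\to v}m_{G\setminus P}\,w_PU_P,\qquad \Lambda_{uv}=\sum_{\text{lollipops }W:u\to v}m_{G\setminus W}\,w_WU_W .$$
The matrix $N$ is modelled on the Green function of Godsil's path tree [Go].

**Lemma 4.** *Suppose that $m:=m_G(\theta)\ne0$ and that $m_{G\setminus\gamma}(\theta)=0$ for every nonempty $\gamma\in\mathcal C(G)$. Then*
$$(m+\Lambda)\,N\,(\theta-\tilde H)=m^2 .$$
*In particular, there is $\kappa=\kappa(G,H,\theta)>0$ such that $\|(\theta-\tilde H)f\|\ge\kappa\|f\|$ for all $f$.*

*Proof.* We show that $N(\theta-\tilde H)=m-\Lambda$ and that $\Lambda^2=0$. These two facts give the identity. The bound follows because the entries of $N$ and $\Lambda$ are finite combinations of unitaries, with coefficients that do not depend on the voltages.

*Step 1: $N(\theta-\tilde H)=m-\Lambda$.* Right multiplication by $\sum_e w_eA_e\otimes U_e$ appends an arc to each path. The new arc either cancels the last arc, produces a longer path, or produces a lollipop. The lollipops contribute $-\Lambda$.

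Collect the other terms according to the resulting path $P:u\to v$, and put $P^-=V(P)\setminus\{v\}$. The coefficient of $w_PU_P$ is
$$(\theta-\mathcal V_v)\,m_{G\setminus P}-\sum_{e:\ o(e)=v,\ t(e)\notin P}|w_e|^2\,m_{(G\setminus P)\setminus t(e)}-\mathbf 1_{P^-\ne\emptyset}\;m_{G\setminus P^-}.$$
By (2), applied to $G\setminus P^-$ at $v$, the first two terms add up to $m_{G\setminus P^-}$. So the coefficient is $m$ if $P$ has length zero, and $0$ otherwise.

*Step 2: $\Lambda^2=0$.* Write $Q=Q^G$, a matrix of Laurent polynomials in $z$. It suffices to prove the following claim, which shows that no lollipop contributing to $\Lambda$ starts where another one ends.

> If $W$ is a lollipop from $u$ to $v$ with $m_{G\setminus W}\ne0$, then $Q_{uu}\not\equiv0$ and $Q_{vv}\equiv0$.

By hypothesis, such a $W$ is not just a cycle. So $W=PeC$, where $P$ is a path from $u$ to a vertex $a$, the arc $e$ runs from $a$ to $v$, and $C$ is an oriented cycle through $v$ that is disjoint from $P$.

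Let $e_0$ be the arc of $C$ leaving $v$. Let $\deg$ denote the highest exponent of $z_{e_0}$ in a Laurent polynomial, with $\deg0=-\infty$. Degrees add under multiplication. By (4), $\phi_G$ is the constant $m$, and every adjugate entry of $G$ or of a subgraph has degree at most 1.

When an entry of $Q$ is fully expanded by (4), each monomial determines its set of arcs, and hence its path and its cycles. So distinct terms cannot cancel. As $m_{G\setminus W}\ne0$, the monomial $z_Pz_C$ occurs in $Q_{ua}$, and $z_P^{-1}z_C$ occurs in $Q_{au}$. Therefore
$$\deg Q_{ua}=\deg Q_{au}=1. \tag{9}$$

Suppose that $Q_{uu}\equiv0$. Then $a\ne u$ by (9), and (5) gives $-Q_{au}Q_{ua}=m\,Q^{G\setminus u}_{aa}$. The left side has degree 2 and the right side has degree at most 1. This contradiction shows that $Q_{uu}\not\equiv0$.

For the other end of $W$, (5) gives
$$Q_{ua}Q_{vv}=Q_{uv}Q_{va}+m\,Q^{G\setminus v}_{ua}. \tag{10}$$
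Each of the three entries on the right has degree at most 0:

- $Q^{G\setminus v}_{ua}$ does not involve $z_{e_0}$.
- In $Q_{uv}$, neither a path ending at $v$ nor a cycle disjoint from that path can use the arc $e_0$, which leaves $v$.
- In $Q_{va}$, any path $P'$ from $v$ to $a$ other than $\bar e$ closes up with $e$ to a cycle. Then $\phi_{G\setminus P'}\equiv0$, by (4) and the hypothesis. So $Q_{va}=w_{\bar e}z_{\bar e}\,\phi_{G\setminus\{a,v\}}$, which does not involve $z_{e_0}$.

Now $Q_{vv}=\phi_{G\setminus v}$ does not involve $z_{e_0}$ either. If it were nonzero, the left side of (10) would have degree 1 by (9). Hence $Q_{vv}\equiv0$. ∎

## 6. Proof of the theorem

**Proposition 5.** *For every $\theta\in\mathbb R$ there are $C>0$ and $\eta\in(0,1]$, depending only on $G,H,\theta$, such that*
$$L_G(\lambda)\ge k_\theta(G)\log|\lambda-\theta|-C\qquad\text{whenever }\operatorname{Im}\lambda>0\text{ and }|\lambda-\theta|<\eta .$$

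*Proof.* We use induction on $|V|$. The empty graph is trivial. Put $k=k_\theta(G)$.

*Case 1: some nonempty $\gamma\in\mathcal C(G)$ has $\operatorname{mult}_\theta(G\setminus\gamma)=k$.* Then $k_\theta(G\setminus\gamma)\le k$. Since $\log|\lambda-\theta|<0$, the bound follows from Lemma 3 and the induction hypothesis for $G\setminus\gamma$.

*Case 2: $\operatorname{mult}_\theta(G\setminus\gamma)>k$ for every nonempty $\gamma\in\mathcal C(G)$.* Then $\operatorname{mult}_\theta(G)=k$. Since
$$m_G^{(k)}=k!\sum_{|K|=k}m_{G\setminus K},$$
some set $K$ of $k$ vertices has $m_{G\setminus K}(\theta)\ne0$. By (3), every nonempty $\gamma\in\mathcal C(G\setminus K)$ satisfies
$$\operatorname{mult}_\theta((G\setminus K)\setminus\gamma)\ge\operatorname{mult}_\theta(G\setminus\gamma)-k>0 .$$
So Lemma 4 applies to $G\setminus K$ and gives a constant $\kappa$. Put $\eta=\min(1,\kappa/3)$ and $J=[\theta-2\eta,\theta+2\eta]$.

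If $f$ lies in the range of $\mathbf 1_J(\tilde H_G)$ and vanishes on $K\times\Gamma$, then
$$3\eta\|f\|\le\|(\theta-\tilde H_{G\setminus K})f\|\le\|(\theta-\tilde H_G)f\|\le2\eta\|f\|,$$
so $f=0$. Restriction to $K\times\Gamma$ is thus injective on this range, and (1) gives $\nu_G(J)\le k$.

On the other hand, $\nu_G(\{\theta\})\ge k$ by Lemmas 1 and 2. So $\nu_G$ has mass exactly $k$ at $\theta$ and no other mass in $J$. For $|\lambda-\theta|<\eta$, this gives
$$L_G(\lambda)\ge k\log|\lambda-\theta|+(|V|-k)\log\eta ,$$
as required. ∎

We finish with the argument of Craig and Simon [CS], which turns a lower bound on a logarithmic potential into log-Hölder continuity.

*Proof of the theorem.* The number $k_\theta=k_\theta(G)$ vanishes unless $\theta$ is one of the finitely many zeros of $m_G$. By Lemmas 1 and 2,
$$\rho=\nu_G-\sum_\theta k_\theta\,\delta_\theta$$
is a nonnegative measure on $[-R,R]$ of mass at most $|V|$. Its potential is
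$$\int\log|\lambda-t|\,d\rho(t)=L_G(\lambda)-\sum_\theta k_\theta\log|\lambda-\theta| .$$
By Proposition 5, this is bounded below in the upper half of some disc around each real point. Finitely many of these discs cover $[-R,R]$. So there are $C>0$ and $\varepsilon_0\in(0,1)$, depending only on $G$ and $H$, such that the potential is at least $-C$ whenever $|\operatorname{Re}\lambda|\le R$ and $0<\operatorname{Im}\lambda\le\varepsilon_0$.

Let $I$ be an interval of length $\varepsilon\in(0,\varepsilon_0]$ that meets $[-R,R]$. Take $\lambda=x+i\varepsilon/2$, where $x$ is the midpoint of $I\cap[-R,R]$. Then $|\lambda-t|\le\varepsilon$ on $I\cap[-R,R]$, and $|\lambda-t|\le2R+1$ on all of $[-R,R]$. Hence
$$-C\le\rho(I)\log\varepsilon+|V|\log(2R+1),$$
that is,
$$\rho(I)\le\frac{C+|V|\log(2R+1)}{\log(1/|I|)} . \tag{11}$$
Intervals missing $[-R,R]$ have $\rho(I)=0$. Since $\rho(I)\le|V|$, enlarging $C$ extends (11) to all intervals with $0<|I|<1$.

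In particular, $\rho$ has no atoms, so $\nu_G(\{\theta\})=k_\theta$ for every $\theta$. Together with $k_\theta\le a_\theta\le\nu_G(\{\theta\})$, this proves (a).

It follows that $\rho/|V|$ is the continuous part of $\mu_{G_\Gamma}$, and (11) is the first claim of (b). All of this also applies to the cover $G^{\rm ab}$. By (a), the atoms cancel in $\mu_{G_\Gamma}(I)-\mu_{G^{\rm ab}}(I)$. What remains is the difference of two numbers in $[0,\,c/\log(1/|I|)]$, which proves the second claim of (b). ∎
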